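# Null-cobordisms of surfaces with bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a closed oriented surface of genus $g$, triangulated with $V$ triangles and bounded degree, bounds a handlebody triangulated with bounded degree and $O(V+g\log g)$ tetrahedra. This proves Gromov's linear null-cobordism conjecture for surfaces of genus $O(V/\log V)$, and proves it up to one logarithm for all oriented surfaces. The estimate is sharp among fillings assembled with at most $(2-\epsilon)g$ one-handles.

Gromov [G] conjectured that a null-cobordant manifold of bounded geometry and volume $V$ bounds a manifold of bounded geometry and volume $O(V)$. Chambers, Dotterrer, Manin and Weinberger [CDMW] proved a polynomial bound. Manin and Weinberger improved it to $O(V^{1+\epsilon})$ in the appendix to that paper, and obtained a similar bound for triangulations in [MW]. Costantino and Thurston [CT] studied the low-dimensional problem with no bound on the geometry. In that setting the quantity $V+g\log g$ appears in Disarlo and Parlier's estimate for the number of flips separating two triangulations of a surface [DP]. Layering flips, however, gives no bound on the number of tetrahedra at a vertex.

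In this note we obtain the estimate $V+g\log g$ with bounded geometry, and determine a class of fillings in which it cannot be improved. This falls short of settling the conjecture. We treat only surfaces, and for these the conjecture remains open when $g$ is much larger than $V/\log V$, because our lower bound does not apply to all fillings.

**1. Theorem.**

*(a) For every $L$ there are constants $C$ and $L'$ with the following property. Let $\Sigma$ be a closed connected oriented simplicial surface of genus $g$, with $V$ triangles and degree at most $L$. Then $\Sigma$ is the boundary of a gluing $W$ which is a handlebody, has degree at most $L'$, has $h(W)=g$, and consists of at most*
$$C\bigl(V+g\log(g+1)\bigr)$$
*tetrahedra. There is also a simplicial handlebody with boundary $\Sigma$ satisfying the same bounds on size and degree.*

*(b) There are constants $L_0$ and $V_0$, and for every $0<\epsilon<1$ a constant $c>0$, with the following property. For every sufficiently large $g$ there is a simplicial surface of genus $g$, with degree at most $L_0$ and at most $V_0g$ triangles, such that every gluing $W$ with this boundary and with $h(W)\le(2-\epsilon)g$ has more than $c\,g\log g$ tetrahedra.*

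Any filling has at least $V/4$ tetrahedra. So $V+g\log g$ is the exact order of the worst-case size of fillings with $h(W)\le(2-\epsilon)g$.

## 2. Definitions

1. A *gluing* is a compact connected 3-manifold obtained from finitely many tetrahedra by identifying some of their faces in pairs by affine maps. The *degree* of a gluing, or of a simplicial manifold, is the largest number of corners of top-dimensional simplices at one vertex.

2. Make the identifications of a gluing one at a time. An identification is a *join* if it connects two different components. It is a *fold* if it closes up two unglued triangles along a boundary edge at which they are already adjacent. Otherwise it is a *handle*. We write $h(W)$ for the least number of handles over all orderings.

3. A *ribbon graph* is a finite connected graph with at least one edge and a cyclic order of the edge ends at each vertex. Loops and multiple edges are allowed. Its *faces* are the boundary circles of its oriented thickening. A face is a cyclic sequence of *sides* of edges separated by *corners*, and its *length* is the number of sides. Filling each face with a polygon gives a closed oriented surface, whose genus is the genus of the graph.

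4. An *$\ell$-move* on a ribbon graph is one of the following.

   (A) Contract an edge that is not a loop, or do the inverse.

   (B) Erase an edge whose sides lie in different faces, at least one of length at most $\ell$, or do the inverse.

   (C) Erase an edge whose sides both lie in one face of length at most $\ell$, provided the graph stays connected.

   Moves (A) and (B) preserve the surface. Move (C) compresses it along a nonseparating curve and lowers the genus by one.

5. A sequence of moves is *$K$-bounded* if all valences and all face lengths are at most $K$ throughout.

## 3. Outline

The proof of (a) has three steps. First we reduce the 1-skeleton of $\Sigma$ to a single edge by $O(V+g\log g)$ 12-moves. Valences stay bounded, but faces may become long. The main point is a splitting argument that isolates any set of $k$ edges in a problem of size $4k$, whatever the rest of the graph looks like. Second, we fill each long face with a balanced hierarchy of small cells, and show that keeping it balanced has bounded average cost. Third, we layer tetrahedra along the resulting sequence, and replace a vertex by a new one whenever too many tetrahedra have accumulated on it. Only the first step loses more than a constant factor.

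Each step adapts an idea from the theory of data structures. The first resembles Eppstein's offline divide-and-conquer method [E]; compare also Rafi and Tao [RT]. The second uses the amortized rebalancing of Huddleston and Mehlhorn [HM]. The third is a geometric form of the node copying of Driscoll, Sarnak, Sleator and Tarjan [DSST].

Part (b) is a counting argument. It extends the count of locally constructible manifolds by Durhuus and Jonsson [DJ] and Benedetti and Ziegler [BZ] to allow handles. Related counts give the lower bounds in [STT] and [GPY].

## 4. Reduction of ribbon graphs

Let $G$ be a ribbon graph of genus $g$, with $e$ edges and valences at most $L$. We may assume $L\ge4$. We claim that $G$ can be reduced to a single edge by $O(e+g\log(g+1))$ 12-moves, through graphs with valences at most $L+4$.

Suppose $e>12g+6$. If every vertex had valence at least 3 and every face had length at least 13, Euler's formula would give
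$$2-2g\le \tfrac23e-e+\tfrac2{13}e=-\tfrac7{39}e,$$
and hence $e<12g$. So there is a vertex of valence at most 2 or a face of length at most 12.

In the first case the vertex lies on an edge that is not a loop, and we contract that edge. In the second case the face is not the only one, since the face lengths sum to $2e>12$. It therefore shares an edge with another face, and we erase that edge. Neither move increases the maximum valence. After fewer than $e$ moves we reach a graph with at most $12g+6$ edges.

Subdivide one edge, so that there are at least two vertices, and choose a spanning tree. The next lemma removes the edges outside the tree in $O((g+1)\log(g+2))$ moves. Contracting leaves then completes the reduction.

**5. Lemma: erasing many edges.** *Let $G$ have valences at most $L$, where $L\ge4$. Let $E$ be a set of $k\ge1$ edges such that $G-E$, with all vertices retained, is a ribbon graph. Suppose the faces containing sides of $E$ have total length at most $m$. Then $G$ can be changed to $G-E$ by $O(m+k\log(k+1))$ 12-moves, through graphs with valences at most $L+4$.*

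Subdivide each edge of $E$ into three. Call the two outer pieces *stubs*, and let $E'$ be the set of middle pieces. The $2k$ sides of $E'$ cut the faces containing them into $2k$ arcs, of total length at most $m+2k$. For each arc we insert a *chord*: a new edge that joins the two end corners of the arc and cuts it off as a separate face.

A chord across an arc with $r$ sides can be inserted by at most $2r$ moves of type (B). First cut off the first side of the arc by a bigon. Now suppose a temporary chord cuts off the first $i-1$ sides. In the remaining face, this chord and the $i$th side are consecutive. Insert an edge that cuts them off as a triangle, and then erase the old chord. Both moves take place at a face of length 3, and the new chord cuts off the first $i$ sides. At most two temporary chords are present at once, so they add at most 4 to any valence.

Call the resulting graph $G'$. Its old vertices have their original valences. Each new vertex has valence 4, with cyclic order stub, chord, middle edge, chord. Thus the faces containing sides of $E'$ consist alternately of those sides and of sides of chords, and their total length is exactly $4k$. Erasing edges of $E'$ rearranges only these sides. The faces cut off by the chords are unaffected.

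We now erase $E'$. The graph stays connected, because the stubs attach every new vertex to $G-E$. If $k=1$ this is a single 12-move, of type (B) or (C). If $k\ge2$, divide $E'$ into two sets of sizes $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$. Erase first one and then the other by induction, with $4k$ in place of $m$ both times.

Each chord still bounds the face that it originally cut off. We can therefore remove the chords by reversing the procedure that inserted them. The stubs are then leaves, and contracting them gives $G-E$.

Let $t(k,m)$ be the largest number of moves used. Then $t(1,m)=O(m)$, and for $k\ge2$
$$t(k,m)\le 4(m+2k)+4k+t(\lceil k/2\rceil,4k)+t(\lfloor k/2\rfloor,4k).$$
Each level of this recursion after the first contributes $O(k)$, and there are $O(\log(k+1))$ levels. This proves the lemma, and with it the claim of §4.

## 6. Caps

A face of length at most 24 will be left empty. A longer face $C_0$ is *capped* as follows. Divide its sides into consecutive *blocks*, each with between 2 and 7 sides. Inside the face draw a cycle $C_1$ with one edge for each block. Join each corner that separates two blocks to the corresponding vertex of $C_1$ by an edge, called a *spoke*. If $C_1$ has length greater than 24, cap the face inside it in the same way, and continue.

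Capping all faces of $G$ gives a ribbon graph $\widehat G$ of the same genus, with all faces of length at most 24. If $G$ has valences at most $D\ge2$, then $\widehat G$ has valences at most $2D$. The lengths of the cycles $C_j$ at least halve at each stage, so the size of a cap is linear in the length of its face.

A cap can be removed by moves, starting at the center: erase the edges of the innermost cycle, contract its spokes, which have become leaves, and repeat. So on a face of bounded length any cap can be removed or built by a bounded number of moves.

**7. Lemma: shortening faces.** *Suppose $G$ is changed to $H$ by $n$ 12-moves through graphs with valences at most $D$, and all faces of $G$ and $H$ have length at most 12. Then $G$ can be changed to $H$ by a $K$-bounded sequence of $O(n)$ moves, where $K$ depends only on $D$.*

We follow the given sequence with capped graphs. There are no caps at the beginning or the end.

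Two operations on blocks are needed. To *split* a block of $C_j$, subdivide the corresponding edge of $C_{j+1}$ and add a spoke. To *merge* two adjacent blocks, erase the spoke between them and contract one of the two corresponding edges of $C_{j+1}$. Each operation takes two moves and changes the length of $C_{j+1}$ by one.

Whenever the length of a cycle $C_j$ with $j\ge1$ changes by one, we repair the cap inside it. If the new length is at most 25, we remove and rebuild that cap, and stop. Otherwise exactly one block of $C_j$ has changed size, and there are three cases.

1. If its size is between 2 and 7, stop.
2. If its size is 8, split it into two blocks of size 4, and continue the repair at $C_{j+1}$.
3. If its size is 1, choose an adjacent block, of size $b$. If $b\ge6$, move the spoke between them so that their sizes become $3,4$ or $4,4$, and stop. If $b\le5$, merge them, and continue the repair at $C_{j+1}$.

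Each step uses a bounded number of moves. Let $\Phi$ be the number of blocks of size 2 or 7 on all the cycles $C_j$ with $j\ge1$. A step that continues to the next cycle destroys at least one such block and creates none. A step that stops creates a bounded number. Since $\Phi$ starts at zero and is never negative, the total number of steps is at most a constant times the number of repairs started.

It remains to imitate one 12-move on the underlying graph. Such a move alters at most two faces. It alters each in at most two places, and each place is a corner or an interval of at most 11 sides.

For an altered face of length at most 100, remove its cap before the move and build new caps afterward. For a longer face, take the blocks that meet or touch the altered places, together with their neighbors. These form at most two proper runs of bounded length. Merge each run into one block. No spoke now ends at an altered place, so the given move can be made on the capped graph, as a move of the same type. Each merged block still has at least two sides, and we split it again into blocks of sizes between 2 and 7.

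This starts a bounded number of repairs and changes $\Phi$ directly by a bounded amount. All valences and face lengths stay bounded in terms of $D$. The lemma follows.

## 8. Tetrahedra

Apply §4 and Lemma 7 to the 1-skeleton of $\Sigma$. We get a $K$-bounded sequence of $n=O(V+g\log(g+1))$ moves ending at a single edge. Exactly $g$ of the moves have type (C). For the rest of this section constants may depend on $L$.

We first pass to simplicial surfaces. A *compression* of a simplicial surface cuts along a nonseparating cycle of three edges and fills the two holes with triangles. For a ribbon graph $G$, let $T(G)$ be the fourth barycentric subdivision of its polygonal surface. It is simplicial, and it has bounded degree when the valences and face lengths of $G$ are bounded.

Consider one move $G\to G'$ in our sequence. Take the union of the closed polygons at the vertices involved, and then its simplicial neighborhood in the third subdivision. This gives subsurfaces $P\subset T(G)$ and $P'\subset T(G')$ of bounded size, with identical complements. They are full subcomplexes of the fourth subdivisions.

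For a move of type (A) or (B), the surfaces $P$ and $P'$ are PL homeomorphic rel boundary. The relative form of Pachner's theorem [P, C] says that two triangulations of a compact PL manifold that agree on the boundary are related by bistellar moves leaving the boundary unchanged. By fullness these moves are also legal in the ambient surface.

For a move of type (C), subdivide $P'$ in its interior so that the two new polygons contain widely separated triangles. Removing these triangles and identifying their boundaries gives a surface homeomorphic to $P$ rel boundary. So $P$ is changed to $P'$ by bistellar moves and one compression.

Only finitely many pairs $(P,P')$ occur, and we fix one sequence for each. Barycentric subdivision of $\Sigma$ takes $O(V)$ bistellar moves through surfaces of bounded degree, and the final sphere has bounded size. We obtain a sequence of $O(n+V)$ bistellar moves and $g$ compressions from $\Sigma$ to the boundary of a tetrahedron. All its surfaces have degree at most some constant $D$.

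Each bistellar move corresponds to a tetrahedron. Define the *load* of a vertex of the current surface to be the number of tetrahedra so far that contain it. Loads may grow without bound, and we insert further moves to prevent this.

Let $v$ have neighbors $w_1,\dots,w_k$ in cyclic order. To *renew* $v$, insert a new vertex $v'$ in one triangle at $v$, make $k-2$ flips to join $v'$ to the remaining $w_i$, and delete $v$, which now has degree 3. The tetrahedra used are the $k$ tetrahedra $vv'w_iw_{i+1}$. The surface is unchanged except that $v'$ replaces $v$. The new vertex has load $k\le D$, and each $w_i$ gains 2.

After each move of the original sequence, proceed in rounds. In one round, renew in turn all the vertices whose load was at least $6D$ at the start of that round. Stop when no such vertex is left.

During a round a vertex gains at most $2D$ from the renewal of its neighbors. At the end of the round, therefore, the surviving vertices have load less than $8D$ and the new ones have load at most $3D$. It follows that no vertex has load as large as $11D$ when it is deleted. Each of these renewals lowers the total load on the current surface by at least $6D-3D=3D$. In particular the rounds terminate.

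A compression replaces three vertices by six. Give the six copies load zero and renew all of them immediately, as a preliminary round. This adds at most $18D$ to the total load and preserves the bounds above. The original vertex and its two copies together lie in fewer than $12D$ tetrahedra, and the copies are never doubled again.

An original bistellar move adds at most 4 to the total load. Hence the total number of renewals is $O(n+V)$.

Now build $W$ by reading the enlarged sequence backward, starting from one tetrahedron. A bistellar move attaches a tetrahedron along an embedded disc of one, two or three boundary triangles. This is a join followed by at most two folds, and it does not change the manifold. A compression identifies two disjoint boundary triangles, which adds an orientable one-handle.

So $W$ is a handlebody with boundary $\Sigma$, with $O(V+g\log(g+1))$ tetrahedra and degree at most $12D+1$. The construction shows $h(W)\le g$. Conversely, joins and folds add no generators to the fundamental group, and a handle adds at most one. Since $\pi_1W$ is free of rank $g$, we have $h(W)=g$.

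For the simplicial statement, take the second barycentric subdivision of $W$. Then attach the standard triangulated collar that interpolates between $\Sigma$ and its second subdivision. This changes size and degree by bounded factors, and proves (a).

## 9. Counting

We show that there are more surfaces than there are small gluings with few handles.

The number of ways to identify the sides of a $4g$-gon in pairs to get an oriented surface of genus $g$ is [HZ]
$$\frac{(4g)!}{4^g\,(2g+1)!}=\exp\bigl((2+o(1))\,g\log g\bigr).$$
Each way gives a ribbon graph with one vertex, one face and a distinguished side. Expand the vertex into a trivalent tree, cap the face, and take the triangulation $T$ of §8. The result has genus $g$, degree at most an absolute constant $L_0$, and at most $V_0g$ triangles.

The original identification can be recovered from this triangulation by specifying an orientation, the edges that make up the trivalent graph, those that make up the tree, and the distinguished side. There are only $2^{O(g)}$ such choices. So we obtain
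$$\exp\bigl((2-o(1))\,g\log g\bigr)\tag{$*$}$$
pairwise nonisomorphic simplicial surfaces.

**10. Lemma: counting gluings.** *There is an absolute constant $B$ such that, for $1\le h\le12(N+1)^2$, the number of isomorphism classes of gluings $W$ with at most $N$ tetrahedra and $h(W)\le h$ is at most*
$$e^{BN}\left(\frac{12e\,(N+1)^2}{h}\right)^{h}.$$

After enlarging $B$, it is enough to count gluings with exactly $N$ tetrahedra. Choose an ordering of the identifications of $W$ with at most $h$ handles. Its $N-1$ joins assemble the tetrahedra into a tree. There are exponentially many such trees of tetrahedra, and we fix a labelled representative of each.

The tree has $2N+2$ unglued triangles, so there are at most $A=12(N+1)^2$ possible further identifications. The set of handles can be chosen in at most $\sum_{j\le h}\binom Aj\le(eA/h)^h$ ways.

Make all the joins and handles. We show that the folds are then determined by $5N+5$ bits.

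At any stage, a boundary edge corresponds to a chain of edges of tetrahedra, linked across identified faces and ending at two unglued triangles. The chain determines at most one fold. Keep a list of unexamined chains, ordered by a fixed rule. Initially there are at most $3N+3$ of them.

Remove the first chain from the list, and record one bit saying whether its fold is an identification of $W$. If it is, make that identification. Then delete from the list the chains that no longer exist, and append the new ones, of which there are at most two. At most $N+1$ identifications are made, so the list is exhausted after at most $5N+5$ bits.

Suppose some identification of $W$ has not been made at this point, and take the first one in the chosen ordering. It is a fold, and all its predecessors have been made. Its two triangles are still unglued, so the chain along which it folds is present. That chain was examined at some time after it was formed, and the fold would have been made then. This contradiction shows that the tree, the handles and the bits determine $W$, and proves the lemma.

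Finally take $c=\epsilon/(2B)$, $N=\lfloor c\,g\log g\rfloor$ and $h=\lfloor(2-\epsilon)g\rfloor$. The logarithm of the bound in Lemma 10 is at most
$$Bc\,g\log g+(2-\epsilon)g\bigl(\log g+2\log\log g+O(1)\bigr)=\bigl(2-\tfrac\epsilon2+o(1)\bigr)g\log g.$$
By $(*)$, for large $g$ almost all of our surfaces bound no such gluing. This proves (b).
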